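# Mind the gap: Minimax estimation of multidimensional diffusions across sampling frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for estimating the coefficients of a diffusion from observations at a fixed time distance have been known since 2004, but only in dimension one. We determine the sup-norm minimax rates, including logarithmic factors, for the drift and the full diffusion matrix of an elliptic diffusion on the $d$-dimensional torus, jointly in the sample size $N$ and the sampling step $\Delta$. For fixed $\Delta$, Hölder smoothness $s$ and $d\ge2$, both rates equal $(\log N/N)^{s/(2s+4+d)}$. As $\Delta$ decreases, the drift passes through two regimes and the diffusion matrix through up to three. Reversibility is not needed if $\Delta$ is below a constant, a restriction that aliasing makes unavoidable. For reversible processes, any fixed $\Delta$ is allowed. The proofs combine short-time heat kernel bounds with long-time mixing, both to control the random design and to invert the transition operator. As an example, we show that a scalar diffusivity of smoothness $\beta$ has minimax rate $(\log N/N)^{\beta/(2\beta+2+d)}$.

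## 1 Introduction

Diffusions are specified through their infinitesimal behaviour, but they are observed at discrete times. If the observations are close enough, the coefficients are essentially conditional moments of the increments, and estimation is a regression problem. If the time distance $\Delta$ stays fixed, the data only reveal the transition operator $P_\Delta=e^{\Delta L}$, and recovering the generator $L$ is a nonlinear inverse problem. This paper determines how much accuracy is lost, for fixed $\Delta$ and for the sampling schemes in between.

In dimension one, the fixed-$\Delta$ problem was solved by Gobet, Hoffmann and Reiß [12]. Building on the spectral identification method of [14], they obtained the $L^2$ minimax rates $N^{-\beta/(2\beta+3)}$ for a diffusion coefficient of smoothness $\beta$ and $N^{-s/(2s+5)}$ for a drift of smoothness $s=\beta-1$. Bayesian counterparts are given in [19]. These results use that a reflected scalar diffusion is reversible and has a monotone first eigenfunction. Neither property survives in higher dimensions.

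For $d\ge2$, progress has concentrated on the isotropic model $L=\operatorname{div}(f\nabla\,\cdot)$ on a bounded domain. Nickl [18] proved identifiability and consistency, with algebraic rates under a condition related to the hot spots conjecture. Alberti, Barnes, Jambhale and Nickl [1] removed that condition from the stability estimate and from the minimax theory for the transition operator. To the best of our knowledge, the minimax rate for the coefficients themselves has remained open for every $d\ge2$, even in this model.

A separate line of work treats high-frequency data, typically under conditions such as $N\Delta^2\to0$. We refer to [15, 5] for scalar processes and to Hoffmann and Ray [16] for the isotropic multidimensional model. Chorowski [4] constructed a scalar volatility estimator that is optimal in both extreme regimes. We are not aware of a minimax rate for the drift at all intermediate frequencies, even for $d=1$.

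Our starting point is an idea that Dexheimer, Strauch and Trottner [9] developed for invariant density estimation from a continuous record, extending variance bounds of Dalalyan and Reiß [6]. They showed that symmetry of the semigroup can be replaced by two separate controls: a heat kernel bound for short times and mixing for long times. We use this combination twice. It identifies the smallest spatial scale that the sampled path explores uniformly, and it allows us to undo time averaging of the semigroup without spectral theory.

Throughout, $\mathbf X$ is the stationary solution on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ of
$$\mathrm dX_t=b(X_t)\,\mathrm dt+\sqrt{2a(X_t)}\,\mathrm dW_t,\qquad\text{with generator } L=a:\nabla^2+b\cdot\nabla .$$
We fix a non-integer $s>1$ and constants $R\ge2$ and $\kappa,\bar\Delta\ge1$, and we assume the following.

**(D0)** The parameter $\theta=(a,b)$ belongs to
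$$\Theta=\{(a,b):a=a^\top\ge R^{-1}I,\ \|a-I\|_{C^s}\le R,\ \|b\|_{C^s}\le R\}.$$

**(D1)** We observe $X_0,X_\Delta,\dots,X_{N\Delta}$, where $T=N\Delta\ge2$ and $T^{-\kappa}\le\Delta\le\bar\Delta$.

The parameters for which $\mathbf X$ is reversible form the subset $\Theta_{\rm rev}$.

Section 2 gives uniform deviation bounds for regression along the sampled path. Section 3 shows that finitely many conditional moments determine $\theta$ in a Lipschitz stable way. Section 4 combines the two and provides matching lower bounds. Our main result, Theorem 4.1, states that the sup-norm minimax rate is $h_b^s$ for the drift ($d\ge1$) and $h_a^s$ for the diffusion matrix ($d\ge2$), where
$$
\begin{aligned}
h_b&=\Big(\frac{\Delta^2\log T}{T}\Big)^{\frac1{2s+4+d}}\vee\Big(\frac{\log T}{T}\Big)^{\frac1{2s+d}},\\
h_a&=\Big(\frac{\Delta^2\log T}{N}\Big)^{\frac1{2s+4+d}}\vee\Big(\frac{\log T}{N}\Big)^{\frac1{2s+d}}\vee\Big(\frac{\log T}{T}\Big)^{\frac1{d-2}},
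\end{aligned}\tag{1.1}
$$
and the last term is omitted if $d\le2$. This holds over $\Theta$ for $\Delta$ below a constant $\Delta_0$, and over $\Theta_{\rm rev}$ for all $\Delta\le\bar\Delta$. Section 4.2 settles the periodic isotropic model. We do not address boundaries, adaptation to $s$ or computational cost. The proofs are collected in Appendices A–C.

**Basic notation.** The norm $\|\cdot\|_{C^\gamma}$ is the Hölder norm, or the usual $C^\gamma$ norm if $\gamma$ is an integer. We write $L_0$ for the Laplacian, $\mathbf e_1,\dots,\mathbf e_d$ for the standard basis, and $e_k(x)=e^{2\pi ik\cdot x}$. For an integer $1/h\ge2$, the $h$-grid is the partition of $\mathbb T^d$ into cubes of side $h$. Constants $c,C>0$ may change from line to line and depend on $d,s,R,\kappa,\bar\Delta$, but never on $\theta$, $N$ or $\Delta$.

## 2 Basic framework and occupation analysis of the sampled process

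The proofs for this section are in Appendix A.

### 2.1 Short-time and long-time bounds

Since $a$ is Lipschitz, $L$ is a divergence form operator plus a bounded drift. Aronson's two-sided Gaussian estimates [2], summed over periods, show that the transition density satisfies $p_1\ge c$ and
$$p_t(x,y)\le Ct^{-d/2},\qquad 0<t\le1.\tag{2.1}$$
Doeblin's theorem gives exponential convergence in total variation to a unique invariant law $\mu$. Together with $c\le p_1\le C$, this shows that $\mu$ has a density $\rho$ with
$$c\le\rho\le C,\qquad |p_t(x,y)-\rho(y)|\le Ce^{-ct},\quad t\ge1.\tag{2.2}$$
These are the counterparts of assumptions $(\mathscr A1)$ and $(\mathscr A2)$ in [9].

We also use the global and interior Schauder estimates [17, Chapter IV, Theorems 5.1 and 10.1]. With scaling and interpolation, they give, for $0<t\le\bar\Delta$,
$$
\begin{aligned}
\|P_tf\|_{C^\gamma}&\le C\|f\|_{C^\gamma},&&\gamma\in\{5/2,\,s+2\},\\
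\|P_tf\|_{C^\gamma}&\le Ct^{-\gamma/2}\|f\|_\infty,&&\gamma\in\{1,\,2,\,s+2\}.
\end{aligned}\tag{2.3}
$$
Write $LP_tf=LP_{t/2}P_{t/2}f$ for $t\le2$, and $LP_tf=LP_1(P_{t-1}f-\mu(f))$ for $t>2$. Smoothing in the first case and mixing in the second yield
$$\|LP_tf\|_\infty\le C_1t^{-1}\|f\|_\infty\qquad\text{for all }t>0,\tag{2.4}$$
with $C_1=C_1(d,s,R)$.

### 2.2 Uniform deviation bounds

Let $N_Q$ be the number of indices $0\le j<N$ with $X_{j\Delta}\in Q$. The effective number of visits to a cube of side $h$ is
$$\nu(h)=Nh^d\wedge T\chi_d(h),\qquad \chi_d(h)=\begin{cases}1,&d=1,\\1/\log(1/h),&d=2,\\h^{d-2},&d\ge3.\end{cases}$$

**Proposition 2.1.** *For every cube $Q$ of side $h\le1/2$,*
$$\mathbb P_\theta\big(cNh^d\le N_Q\le CNh^d\big)\ge1-4e^{-c\nu(h)}.$$

The proof splits the time axis as in [9, Proposition 2.1]. Mixing alone would give $Th^d$ in place of $\nu(h)$, which is too small for our purposes. Coupling blocks of length $\log T$ would also cost a logarithm in the last regime of (1.1). We therefore use an exponential supermartingale in the manner of Donsker and Varadhan [10].

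Now let $Y_j=y(X_{j\Delta},X_{(j+1)\Delta})$ be real responses such that, for all $x$,
$$\mathbb E[Y_j\mid X_{j\Delta}=x]=m(x),\qquad \mathbb E[e^{|Y_j|/\sigma}\mid X_{j\Delta}=x]\le2.\tag{2.5}$$
On each cube $Q$ of the $h$-grid, let $\hat m_h$ be a least squares polynomial of degree at most $\lfloor s\rfloor+2$, fitted to the pairs $(X_{j\Delta},Y_j)$ with $X_{j\Delta}\in Q$.

**Proposition 2.2.** *For every $q\ge1$ there is a constant $K$ such that, if $\nu(h)\ge K\log T$, then with probability at least $1-T^{-q}$,*
$$\|\hat m_h-m\|_\infty\le K\Big(\big(h^s\|m\|_{C^s}\big)\wedge\big(h^{s+2}\|m\|_{C^{s+2}}\big)+\sigma\sqrt{\tfrac{\log T}{Nh^d}}\Big).$$

## 3 Stability estimates for the transition operator

The proofs for this section are in Appendix B. Let $\theta,\theta'\in\Theta$, and mark objects belonging to $\theta'$ with a prime. Put $V=L'-L$ and $\|\theta'-\theta\|_\infty=\|a'-a\|_\infty+\|b'-b\|_\infty$. For $g$ in the domain of the generator $L'$ on $C(\mathbb T^d)$, define
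$$\mathcal N(g)=\Delta^{-1}\|g\|_\infty+\|L'g\|_\infty .$$
The interpolation inequality $\|g\|_{C^2}\le C(h^{-2}\|g\|_\infty+h^s\|g\|_{C^{s+2}})$ implies
$$\mathcal N(g)\le C\Big(\frac{\|g\|_\infty}{\Delta\wedge h^2}+h^s\|g\|_{C^{s+2}}\Big),\qquad0<h\le1.\tag{3.1}$$

### 3.1 Stability without reversibility

For $g\in C^{5/2}$, Duhamel's formula reads
$$(P'_t-P_t)g=\int_0^tP'_{t-\tau}VP_\tau g\,\mathrm d\tau.\tag{3.2}$$
The data thus see $V$ only through a time average. The next lemma, which rests on (2.4), undoes this averaging directly in the sup-norm.

**Lemma 3.1.**

(i) *For $f\in C(\mathbb T^d)$, we have $\|f\|_\infty\le C\,\mathcal N\big(\int_0^\Delta P'_tf\,\mathrm dt\big)$.*

(ii) *Let $F\colon[0,\Delta]\to C(\mathbb T^d)$ be continuous, with $\|F(t)\|_\infty\le M$ and $\|F(\Delta)-F(t)\|_\infty\le M(1-t/\Delta)^{1/5}$. Then $\mathcal N\big(\int_0^\Delta P'_{\Delta-t}F(t)\,\mathrm dt\big)\le CM$.*

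We apply it to the conditional characteristic function of an increment,
$$w_k^\theta(x)=\mathbb E^x_\theta[e_k(X_\Delta-x)]-1,\qquad k\in\mathcal K:=\{\mathbf e_i+\mathbf e_j:1\le i\le j\le d\}.$$
For a real symmetric matrix $A$ and a real vector $B$,
$$e_{-k}\,(A:\nabla^2+B\cdot\nabla)e_k=-4\pi^2k^\top Ak+2\pi i\,k\cdot B.\tag{3.3}$$
As $k$ ranges over $\mathcal K$, the real parts determine $A$ and the imaginary parts determine $B$.

**Proposition 3.2.** *There are $\Delta_0\in(0,1]$ and $C$, depending only on $d,s,R$, such that the following holds for $\Delta\le\Delta_0$. For $k\in\mathcal K$,*
$$\|w^\theta_k\|_{C^s}\le C\Delta,\qquad\|w^\theta_k\|_{C^{s+2}}\le C.\tag{3.4}$$
*Moreover, let $n_{\rm re}=\max_{k\in\mathcal K}\mathcal N(\operatorname{Re}(w_k^{\theta'}-w_k^\theta))$, and define $n_{\rm im}$ in the same way from the imaginary parts. Then*
$$\|a'-a\|_\infty\le C\big(n_{\rm re}+\sqrt\Delta\,n_{\rm im}\big),\qquad\|b'-b\|_\infty\le C\big(n_{\rm re}+n_{\rm im}\big).$$

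The factor $\sqrt\Delta$ prevents the slower rate for the drift from affecting the estimation of $a$.

### 3.2 Stability under reversibility

In this subsection $\Delta\ge\underline\Delta$ for an arbitrary fixed $\underline\Delta>0$, on which constants may depend. As in [18, 1], we test the transition operators on eigenfunctions. We use enough of them to span all first and second derivatives at every point, an idea familiar from inverse problems with internal data [3].

**Lemma 3.3.** *For $\theta\in\Theta_{\rm rev}$, there is a set $\mathcal E$ of at most $C$ real eigenfunctions, $L\psi=-\lambda_\psi\psi$, with $0\le\lambda_\psi\le C$ and $\|\psi\|_{C^{s+2}}\le C$, that has the following properties.*

(i) *For all $x$, all symmetric matrices $A$ and all vectors $B$,*
$$|A|+|B|\le C\max_{\psi\in\mathcal E}|A:\nabla^2\psi(x)+B\cdot\nabla\psi(x)|.$$

(ii) *For $\theta'\in\Theta_{\rm rev}$ and $\psi\in\mathcal E$, the function $z=(P'_\Delta-P_\Delta)\psi$ satisfies*
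$$\|V\psi+e^{\lambda_\psi\Delta}L'z\|_\infty\le C\|z\|_\infty.$$

The eigenfunctions are unknown, but they can be replaced by fixed test functions.

**Proposition 3.4.** *There is a constant $K_0$ such that, for all $\theta,\theta'\in\Theta_{\rm rev}$,*
$$\|\theta'-\theta\|_\infty\le C\max_{|k|_\infty\le K_0}\|(P'_\Delta-P_\Delta)e_k\|_{C^2}.$$

## 4 sup-norm minimax estimation of drift and diffusion matrix

The proofs for this section are in Appendix C.

### 4.1 General framework

Let $\Xi\subset\Theta$ be the parameter set. "Bandwidth $h$" below means the grid of mesh $1/\lfloor1/(K_1h)\rfloor$, for a sufficiently large constant $K_1$. We define a contrast $J$ as follows.

1. If $\Delta\le\Delta_0$, consider the responses $e_k(X_{(j+1)\Delta}-X_{j\Delta})-1$ for $k\in\mathcal K$. Apply the estimator of Section 2.2 to their real parts with bandwidth $h_a$, and to their imaginary parts with bandwidth $h_b$. Call the results $\hat v_k$ and $\hat u_k$, and set
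$$J(\theta)=\max_{k\in\mathcal K}\Big(\frac{\|\hat v_k-\operatorname{Re}w_k^\theta\|_\infty}{h_a^s(\Delta\wedge h_a^2)}\vee\frac{\|\hat u_k-\operatorname{Im}w_k^\theta\|_\infty}{h_b^s(\Delta\wedge h_b^2)}\Big).$$

2. If $\Delta>\Delta_0$, apply it with bandwidth $h_b$ to the real and imaginary parts of $e_k(X_{(j+1)\Delta})$. Call the complex-valued result $\hat m_k$, and set
$$J(\theta)=h_b^{-s-2}\max_{|k|_\infty\le T}\|\hat m_k-P^\theta_\Delta e_k\|_\infty.\tag{4.1}$$

Choose $\hat\theta\in\Xi$ with $J(\hat\theta)\le\inf_\Xi J+1$. Since $C(\mathbb T^d)$ is separable, this can be done measurably within a fixed countable subset of $\Xi$.

**Theorem 4.1.** *Grant (D0) and (D1), and let $p\ge1$. Suppose that either $\Xi=\Theta$ and $\Delta\le\Delta_0$, or $\Xi=\Theta_{\rm rev}$. Then, for $T\ge T_0$,*
$$
\begin{aligned}
ch_b^s&\le\inf_{\tilde b}\sup_{\theta\in\Xi}\big(\mathbb E_\theta\|\tilde b-b\|_\infty^p\big)^{1/p}\le Ch_b^s,&&d\ge1,\\
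ch_a^s&\le\inf_{\tilde a}\sup_{\theta\in\Xi}\big(\mathbb E_\theta\|\tilde a-a\|_\infty^p\big)^{1/p}\le Ch_a^s,&&d\ge2.
\end{aligned}
$$
*The infima range over all estimators, and $c,C,T_0$ depend only on $d,s,R,\kappa,\bar\Delta,p$. The estimator $\hat\theta$ attains both upper bounds.*

The lower bounds need a comparison of transition densities that is sharp in both $h$ and $\Delta$. Fix a non-zero $\phi\in C_c^\infty((0,1)^d)$. For a cube $Q=x_0+[0,h]^d$ of the $h$-grid, let $\phi_Q=\phi((\cdot-x_0)/h)$. Given a small $\eta>0$, we consider two choices of a matrix field $\Psi$ and a size parameter $\delta$.

**(A)** Let $d\ge2$. Let $\Psi_0$ have upper left block $\begin{pmatrix}\partial_{22}\phi&-\partial_{12}\phi\\-\partial_{12}\phi&\partial_{11}\phi\end{pmatrix}$ and all other entries zero. Put $\Psi=\eta h^{s+2}\Psi_0((\cdot-x_0)/h)$ and $\delta=\eta h^s$.

**(B)** Let $h^2\le\Delta$. Put $\Psi=\eta h^{s+3}\phi_QI$ and $\delta=\eta\sqrt\Delta\,h^s$.

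Set $H=L_0\Psi$ and $L'=\operatorname{div}((I+H)\nabla\,\cdot)$, so that $\theta'=(I+H,\operatorname{div}H)$. In case (A), $\operatorname{div}H=0$. For $\eta$ below a constant, we have $\theta'\in\Theta_{\rm rev}$ and $\frac9{10}I\le I+H\le\frac{11}{10}I$. Lebesgue measure is invariant in both cases.

**Proposition 4.2.** *In both cases, the transition densities $p$ of $L_0$ and $p'$ of $L'$ satisfy*
$$\iint\frac{(p'_\Delta-p_\Delta)^2}{p_\Delta}\,\mathrm dx\,\mathrm dy\le C\delta^2h^d\Big(1\wedge\frac{h^2}\Delta\Big)^2.$$

**Remark 4.3.**

(a) Without reversibility, some bound on $\Delta$ is necessary. The parameters $(I,0)$ and $(I,\mathbf e_1/\Delta)$ produce the same law of the data, and both lie in $\Theta$ once $\Delta\ge1/R$. This is an instance of the aliasing problem discussed in [13].

(b) The drift can be estimated at the rate $(\log T/T)^{s/(2s+d)}$, familiar from continuous observation, if and only if $\Delta=O((\log T/T)^{2/(2s+d)})$. This is much weaker than $N\Delta^2\to0$.

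(c) Let $\Delta=T^{-\vartheta}$. The first term of $h_a$ dominates for $\vartheta<2/(2s+d-2)$, where estimation is an inverse problem. Beyond this point, the second term gives the regression rate. For $d\ge3$ and $\vartheta>(2s+2)/(d-2)$, the third term takes over. The error is then caused by regions that the path never visits, and faster sampling no longer helps.

### 4.2 Example: Diffusion in an isotropic medium

Consider the periodic version of the model of [18, 1, 11], namely $L=\operatorname{div}(f\nabla\,\cdot)$ with
$$f\in\mathcal F=\{f:f\ge R^{-1},\ \|f-1\|_{C^\beta}\le R\}.$$

**Theorem 4.4.** *Let $d\ge1$, $p\ge1$ and $\Delta>0$ be fixed, and let $\beta>3\vee(d/2-1)$ be a non-integer. Then, as $N\to\infty$,*
$$\inf_{\tilde f}\sup_{f\in\mathcal F}\big(\mathbb E_f\|\tilde f-f\|_\infty^p\big)^{1/p}\asymp\Big(\frac{\log N}N\Big)^{\frac\beta{2\beta+2+d}}.$$

For $d=1$, this is the exponent found in [12]. The one-dimensional degree of ill-posedness, which is one, therefore persists for a scalar diffusivity. For a general diffusion matrix in dimension $d\ge2$ the degree is two. The reason is the divergence-free perturbations in (A), which have no scalar analogue.

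## A Proofs for Section 2

*Proof of Proposition 2.1.* Let $f=\mathbf 1_Q$ and $m=\mu(Q)\asymp h^d$. We use the trivial bound for $t\le h^2$, (2.1) for $h^2<t\le1$, and (2.2) for $t>1$. This gives
$$\|P_tf-m\|_\infty\le r(t):=C\big(1\wedge h^dt^{-d/2}e^{-ct}\big),\qquad\int_0^\infty r(t)\,\mathrm dt\le\frac{Ch^d}{\chi_d(h)}.$$
Since $r$ is non-increasing, $G=\sum_{j\ge0}(P_{j\Delta}f-m)$ satisfies
$$\|G\|_\infty\le B:=C\Big(1+\frac{h^d}{\Delta\chi_d(h)}\Big),\qquad G-P_\Delta G=f-m.$$
Note that $Nm/B\ge c\nu(h)$.

For $\lambda=\pm1/(4B)$, the function $\varphi=1+\lambda G$ takes values in $[3/4,5/4]$, and
$$P_\Delta\varphi=\varphi-\lambda(f-m)\le\varphi\,e^{-\lambda(f-m)/\varphi}.$$
Put $S_n=\sum_{j<n}((f-m)/\varphi)(X_{j\Delta})$. Then $\varphi(X_{n\Delta})e^{\lambda S_n}$ is a supermartingale, so $\mathbb Ee^{\lambda S_N}\le5/3$.

If $N_Q\ge3Nm$, then $S_N\ge(\frac{12}5-\frac43)Nm$. If $N_Q\le Nm/4$, then $S_N\le(\frac13-\frac45)Nm$. By Markov's inequality, each of these events has probability at most $\frac53e^{-Nm/(10B)}$. ∎

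*Proof of Proposition 2.2.* By equivalence of norms on polynomials of degree at most $\lfloor s\rfloor+2$, there is an integer $l=l(d,s)$ with the following property. Every such polynomial $\pi$ satisfies $|\pi|\ge\frac12\sup_Q|\pi|$ on one of the $l^d$ congruent subcubes of $Q$.

We have $\nu(h/l)\ge c\nu(h)$ and $h^{-d}\le N\le T^{1+\kappa}$. Hence, for large $K$, the conclusion of Proposition 2.1 holds for all subcubes simultaneously, with probability at least $1-T^{-q}/2$. On this event, for all $Q$ and $\pi$,
$$N_Q\le CNh^d,\qquad{\sum}_Q\,\pi(X_{j\Delta})^2\ge cNh^d\sup_Q|\pi|^2,\tag{A.1}$$
where $\sum_Q$ runs over the indices $j<N$ with $X_{j\Delta}\in Q$.

Let $\pi_0$ be a Taylor polynomial of $m$ on $Q$, of degree $\lfloor s\rfloor$ or $\lfloor s\rfloor+2$. Put $\pi=\hat m_h-\pi_0$ and $\xi_j=Y_j-m(X_{j\Delta})$. The normal equations give
$${\sum}_Q\,\pi(X_{j\Delta})^2={\sum}_Q\,\pi(X_{j\Delta})\big((m-\pi_0)(X_{j\Delta})+\xi_j\big).$$
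Expand $\pi$ in the monomials $U$ rescaled to $Q$, which satisfy $|U|\le1$ on $Q$. The coefficients are at most $C\sup_Q|\pi|$, so (A.1) yields
$$\sup_Q|\pi|\le C\sup_Q|m-\pi_0|+\frac C{Nh^d}\max_U\Big|{\sum}_Q\,U(X_{j\Delta})\xi_j\Big|.$$
Taylor's theorem bounds the first term as required.

By (2.5) and the Markov property, the conditional expectation of $e^{\lambda\xi_j}$ given the path up to time $j\Delta$ is at most $e^{C\lambda^2\sigma^2}$ for $|\lambda|\le c/\sigma$. Therefore
$$\mathbb E\exp\Big(\lambda{\sum}_Q\,U(X_{j\Delta})\xi_j-C\lambda^2\sigma^2N_Q\Big)\le1.$$
The choice $\lambda=\pm\sigma^{-1}\sqrt{\log T/(Nh^d)}$ is admissible for large $K$. Markov's inequality and a union bound over $Q$ and $U$ now show that, on (A.1), all these sums are at most $C_q\sigma\sqrt{Nh^d\log T}$ in absolute value, outside an event of probability $T^{-q}/2$. ∎

## B Proofs for Section 3

*Proof of Lemma 3.1.* (i) Let $z=\int_0^\Delta P'_tf\,\mathrm dt$, so that $L'z=P'_\Delta f-f$. Telescoping gives $\|f-P'_{n\Delta}f\|_\infty\le n\|L'z\|_\infty$. By (2.4),
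$$\|P'_{n\Delta}f-\Delta^{-1}P'_{n\Delta}z\|_\infty\le\sup_{t\le\Delta}\|P'_{n\Delta+t}f-P'_{n\Delta}f\|_\infty\le\frac{C_1}n\|f\|_\infty .$$
Thus $\|f\|_\infty\le n\|L'z\|_\infty+\Delta^{-1}\|z\|_\infty+C_1n^{-1}\|f\|_\infty$. Take $n=\lceil2C_1\rceil$.

(ii) The integral has sup-norm at most $\Delta M$. Since $L'$ is closed, the integral lies in its domain and is mapped to
$$(P'_\Delta-1)F(\Delta)+\int_0^\Delta L'P'_{\Delta-t}\big(F(t)-F(\Delta)\big)\,\mathrm dt.$$
By (2.4), this has sup-norm at most $(2+5C_1)M$. ∎

*Proof of Proposition 3.2.* We use (2.3) only for times up to one, so all constants depend only on $d,s,R$. By (2.3), $\|P_te_k\|_{C^{s+2}}\le C$, and hence $\|\partial_tP_te_k\|_{C^s}=\|LP_te_k\|_{C^s}\le C$. Since $w_k^\theta=e_{-k}(P_\Delta e_k-e_k)$, this proves (3.4). As $s>1$, interpolation between $C^1$ and $C^3$ also gives
$$\|P_te_k-P_{\tau}e_k\|_{C^2}\le C|t-\tau|^{1/2}.\tag{B.1}$$

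Let $E=\|\theta'-\theta\|_\infty$ and $Z(t)=(P'_t-P_t)e_k$. By (3.2),
$$Z(\Delta)-Z(t)=\int_t^\Delta P'_\tau VP_{\Delta-\tau}e_k\,\mathrm d\tau+\int_0^tP'_\tau V(P_{\Delta-\tau}-P_{t-\tau})e_k\,\mathrm d\tau .$$
Using (B.1) and (2.3) with $\gamma=1$, we obtain
$$\|Z(\Delta)-Z(t)\|_{C^1}\le CE\sqrt{\Delta-t}.\tag{B.2}$$

The function $D=e_{-k}Z$ satisfies $D(0)=0$ and $D(\Delta)=w_k^{\theta'}-w_k^\theta$. From $\partial_tZ=L'Z+VP_te_k$ we get $\partial_tD=L'D+g_k+F$, where $g_k=e_{-k}Ve_k$ and
$$F(t)=4\pi i\,(a'k)\cdot\nabla D(t)+(e_{-k}L'e_k)D(t)+e_{-k}V(P_te_k-e_k).$$
Here $F(0)=0$, and (B.1) and (B.2) show that $\|F(\Delta)-F(t)\|_\infty\le CE\sqrt{\Delta-t}$. Lemma 3.1(ii), with $M=CE\sqrt\Delta$, therefore gives
$$\mathcal N\Big(D(\Delta)-\int_0^\Delta P'_tg_k\,\mathrm dt\Big)\le CE\sqrt\Delta .$$
Both $P'_t$ and $L'$ commute with taking real and imaginary parts. Lemma 3.1(i) and (3.3) thus imply
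$$\|a'-a\|_\infty\le C(n_{\rm re}+E\sqrt\Delta),\qquad\|b'-b\|_\infty\le C(n_{\rm im}+E\sqrt\Delta).$$
If $\Delta_0$ is small, adding these inequalities gives $E\le C(n_{\rm re}+n_{\rm im})$. Inserting this into the first inequality completes the proof. ∎

*Proof of Lemma 3.3.* By (2.1) and (2.2), $P_1$ has Hilbert–Schmidt norm at most $C$ on $L^2(\mu)$. By (2.1)–(2.3), $P_\tau$ maps $L^2(\mu)$ into $C^{s+2}$ with norm at most $C_\tau$.

Take a real orthonormal eigenbasis, and let $\mathcal E$ consist of its elements with $\lambda_\psi\le\Lambda$. Then $\#\mathcal E\le Ce^{2\Lambda}$ and $\|\psi\|_{C^{s+2}}=e^{\lambda_\psi}\|P_1\psi\|_{C^{s+2}}\le Ce^\Lambda$.

(i) Let $\Pi$ be the orthogonal projection onto the span of $\mathcal E$. For $k\in\mathcal K$, (B.1) gives
$$\|e_k-P_\tau\Pi e_k\|_{C^2}\le\|e_k-P_\tau e_k\|_{C^2}+\|P_\tau(1-\Pi)e_k\|_{C^2}\le C\sqrt\tau+C_{\tau/2}\,e^{-\tau\Lambda/2}.$$
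By (3.3), the inequality in (i) holds with $\{e_k:k\in\mathcal K\}$ in place of $\mathcal E$. Choose $\tau$ small and then $\Lambda$ large, uniformly in $\theta$. The inequality then also holds for the functions $P_\tau\Pi e_k$. These are linear combinations of $\mathcal E$ with coefficients of modulus at most one, so (i) follows.

(ii) Write $\lambda=\lambda_\psi$ and $F=V\psi$. By (3.2), $z=\int_0^\Delta e^{-\lambda(\Delta-t)}P'_tF\,\mathrm dt$. Consequently,
$$(L'+\lambda)z=P'_\Delta F-e^{-\lambda\Delta}F.$$
It remains to bound $P'_\Delta F$. For $x\ge0$,
$$\int_0^\Delta e^{-\lambda(\Delta-t)}e^{-tx}\,\mathrm dt\ge\tfrac\Delta2\,e^{-\lambda\Delta}e^{-\Delta x/2}.$$
The heat kernel bound and the spectral theorem for $-L'$ now give
$$\|P'_\Delta F\|_\infty\le C\|P'_{\Delta/2}F\|_{L^2(\mu')}\le C\|z\|_{L^2(\mu')}\le C\|z\|_\infty.\qquad∎$$

*Proof of Proposition 3.4.* Let $E=\|\theta'-\theta\|_\infty$. Lemma 3.3 shows that
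$$E\le C\max_{\psi\in\mathcal E}\mathcal N\big((P'_\Delta-P_\Delta)\psi\big).\tag{B.3}$$
For $g\in C^{5/2}$, we have $\|P_\Delta g-P_tg\|_\infty\le C(\Delta-t)\|g\|_{C^2}$. Interpolating with the $C^{5/2}$ bound in (2.3) gives $\|P_\Delta g-P_tg\|_{C^2}\le C(\Delta-t)^{1/5}\|g\|_{C^{5/2}}$. Lemma 3.1(ii), applied to $F(t)=VP_tg$, yields
$$\mathcal N\big((P'_\Delta-P_\Delta)g\big)\le CE\|g\|_{C^{5/2}}.\tag{B.4}$$

Let $S_K$ multiply the $k$th Fourier coefficient by $\varsigma(k/K)$, where $\varsigma\in C_c^\infty((-1,1)^d)$ takes values in $[0,1]$ and equals one near zero. Since $s+2>3$, we have $\|\psi-S_K\psi\|_{C^{5/2}}\le CK^{-1/2}$. Split $\psi=S_K\psi+(\psi-S_K\psi)$ in (B.3), and apply (B.4) to the second part. This gives
$$E\le CK^d\max_{|k|_\infty\le K}\|(P'_\Delta-P_\Delta)e_k\|_{C^2}+CK^{-1/2}E.$$
For a large constant $K=K_0$, the last term can be absorbed. ∎

## C Proofs for Section 4

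*Proof of Theorem 4.1, upper bounds.* By (1.1), $Nh_a^d\ge\log T$ for large $T$. Moreover, $T\chi_d(h_a)\ge\log T$ if $d\ge3$, and $T\chi_d(h_a)\ge cT/\log T$ if $d\le2$. Also $h_b\ge ch_a$. Thus Proposition 2.2 applies to both bandwidths once $K_1$ and $T_0$ are large.

The loss is bounded, and $h_a$ is bounded below by a power of $T^{-1}$. The exceptional events, of which there are at most $CT^d$, are therefore negligible for large $q$. We argue outside them and put $\theta'=\hat\theta$.

**Case 1: $\Delta\le\Delta_0$.** Here $h_a\le h_b$. The function
$$n(h)=\sqrt{\tfrac{\log T}{Nh^d}}\ \frac{\Delta}{\Delta\wedge h^2}$$
is decreasing, and (1.1) gives
$$\sqrt\Delta\,h_b^s=n(h_b)\le n(h_a)\le h_a^s.\tag{C.1}$$

Lifted to $\mathbb R^d$, an increment is the sum of a term bounded by $C\Delta$ and a continuous martingale with quadratic variation at most $C\Delta$. It is thus sub-Gaussian at scale $\sqrt\Delta$. Since $1-\cos x\le x^2$ and $|\sin x|\le|x|$, condition (2.5) holds with $\sigma=C\Delta$ for the real parts and with $\sigma=C\sqrt\Delta$ for the imaginary parts.

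Proposition 2.2, (3.4) and (C.1) now give $J(\theta)\le C$, and hence $J(\theta')\le C$. By the triangle inequality, (3.1) and (3.4), we obtain $n_{\rm re}\le Ch_a^s$ and $n_{\rm im}\le Ch_b^s$. Proposition 3.2 and (C.1) yield $\|a'-a\|_\infty\le Ch_a^s$ and $\|b'-b\|_\infty\le Ch_b^s$.

**Case 2: $\Delta>\Delta_0$ and $\Xi=\Theta_{\rm rev}$.** Here $h_a\asymp h_b\asymp(\log T/T)^{1/(2s+4+d)}$. The responses are bounded by one, and $\|P_\Delta e_k\|_{C^{s+2}}\le C$ uniformly in $k$ by (2.3). Proposition 2.2 gives $J(\theta)\le C$, so that
$$\max_{|k|_\infty\le T}\|(P'_\Delta-P_\Delta)e_k\|_\infty\le Ch_b^{s+2}.\tag{C.2}$$
By interpolation, the $C^2$ norms of these functions are at most $Ch_b^s$. Proposition 3.4, with $\underline\Delta=\Delta_0$, gives $\|\theta'-\theta\|_\infty\le Ch_b^s$. ∎

*Proof of Proposition 4.2.* Let $r$ be the distance between $x$ and $y$ on $\mathbb T^d$, and let $V=L'-L_0$.

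**Step 1: Kernel bounds.** The explicit form of $p$ gives
$$1/p_\Delta(x,y)\le C\Delta^{d/2}e^{r^2/(4\Delta)}.\tag{C.3}$$
By Davies' estimate [7, Corollary 3.2.8], the heat kernel of $\operatorname{div}(A\nabla\,\cdot)$ on $\mathbb R^d$, for symmetric $A$ with $\frac9{10}I\le A\le\frac{11}{10}I$, is at most $Ct^{-d/2}e^{-|x-y|^2/(4.5t)}$. Summing over periods gives $q_t(x,y)\le Ct^{-d/2}e^{-r^2/(5t)}$ for $q\in\{p,p'\}$ and $t\le\bar\Delta$.

Both $q$ and $\partial_tq$ solve a parabolic equation whose coefficients are bounded in $C^s$, where $s>1$. Interior Schauder estimates on backward cylinders of radius $c\sqrt\Delta$ give, for $t\in[\Delta/2,\Delta]$,
$$|\partial_t^i\nabla_x^jq_t(x,y)|\le C\Delta^{-i-j/2-d/2}e^{-r^2/(6t)},\qquad i\le1,\ j\le3.\tag{C.4}$$
Define $\zeta=r^2/(4t)$ and $\Gamma=\Delta^{-d/2}e^{-r^2/(7t)}\mathbf 1_Q(x)$. Since $2/7>1/4$,
$$\Delta^{d/2}\int\Big(\sup_{t\in[\Delta/2,\Delta]}\int\Gamma^2e^\zeta\,\mathrm dx\Big)\mathrm dy\le Ch^d.\tag{C.5}$$

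**Step 2: Reduction to an energy estimate.** We have
$$P'_\Delta-P_\Delta=(P'_{\Delta/2}-P_{\Delta/2})P_{\Delta/2}+P'_{\Delta/2}(P'_{\Delta/2}-P_{\Delta/2}).$$
The last operator is the transpose of $(P'_{\Delta/2}-P_{\Delta/2})P'_{\Delta/2}$, and the weight in (C.3) is symmetric. Fix $y$ and $q\in\{p,p'\}$, and put
$$w(t)=(P'_{t-\Delta/2}-P_{t-\Delta/2})\,q_{\Delta/2}(\cdot,y),\qquad\varepsilon=\delta\,(1\wedge h^2/\Delta).$$
By (C.3) and (C.5), it suffices to prove
$$\int w(\Delta)^2e^{\zeta(\Delta)}\,\mathrm dx\le C\varepsilon^2\sup_{t\in[\Delta/2,\Delta]}\int\Gamma^2e^\zeta\,\mathrm dx.\tag{C.6}$$
We have $w(\Delta/2)=0$ and $\partial_tw=\operatorname{div}(A\nabla w)+Vq_t$, where $A=I+H$ if $q=p$, and $A=I$ if $q=p'$.

We use Aronson's weighted energy method. Suppose that $\partial_tu=\operatorname{div}(A\nabla u)+F_0+\operatorname{div}F_1$. Since $\partial_t\zeta=-|\nabla\zeta|^2$ almost everywhere,
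$$\frac{\mathrm d}{\mathrm dt}\int u^2e^\zeta=\int e^\zeta\Big(-2(A\nabla u+F_1)\cdot(\nabla u+u\nabla\zeta)-u^2|\nabla\zeta|^2+2uF_0\Big).$$
The terms without $F_0$ and $F_1$ are at most $-1.8|\nabla u|^2+2.2|\nabla u||u\nabla\zeta|-|u\nabla\zeta|^2$, which is a negative definite form. Young's and Gronwall's inequalities therefore give
$$\int u^2e^\zeta\Big|_{t=\Delta}\le C\int u^2e^\zeta\Big|_{t=\Delta/2}+C\int_{\Delta/2}^\Delta\!\int\big(\Delta F_0^2+|F_1|^2\big)e^\zeta.\tag{C.7}$$

**Step 3: The case $h^2>\Delta$.** Only (A) occurs, and $|Vq_t|=|H:\nabla^2q_t|\le C\delta\Delta^{-1}\Gamma$ by (C.4). Applying (C.7) with $u=w$, $F_0=Vq_t$ and $F_1=0$ proves (C.6).

**Step 4: The case $h^2\le\Delta$.** In both (A) and (B),
$$|\nabla^j\Psi|+\sqrt\Delta\,|\nabla^j\operatorname{div}\Psi|\le C\delta h^{2-j},\qquad j\le2.$$
Introduce the corrector
$$z(t,x)=\Psi(x):\nabla^2q_t(x_0,y)+\operatorname{div}\Psi(x)\cdot\nabla q_t(x_0,y).$$
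Since $\operatorname{diam}Q\le C\sqrt\Delta$, the supremum of $e^{-r^2/(6t)}$ over $Q$ is at most $C$ times the infimum of $e^{-r^2/(7t)}$ over $Q$. Thus (C.4) gives
$$|z|+h|\nabla z|+\Delta|\partial_tz|\le C\varepsilon\Gamma.\tag{C.8}$$
The remainder
$$S=Vq_t-L_0z=H:\big(\nabla^2q_t-\nabla^2q_t(x_0,y)\big)+\operatorname{div}H\cdot\big(\nabla q_t-\nabla q_t(x_0,y)\big)$$
is supported in $Q$, and $\|S\|_\infty\le C\delta h\Delta^{-3/2}\inf_Q\Gamma$. Its integral vanishes, because $Vq_t$ and $L_0z$ are divergences.

Let $S_i$ be the average of $S$ over the first $i$ coordinates in $Q$, so that $S_0=S$ and $S_d=0$. Integrating $S_{i-1}-S_i$ in the $i$th coordinate produces a vector field $F$, supported in $Q$, with $\operatorname{div}F=S$ and
$$|F|\le Ch\|S\|_\infty\mathbf 1_Q\le C\varepsilon\Delta^{-1/2}\Gamma .$$

Now $u=w+z$ solves the equation preceding (C.7), with $F_0=\partial_tz$ and $F_1=F-(A-I)\nabla z$. Since $|A-I|\le Ch$ and $\Delta\le\bar\Delta$, (C.8) gives $\Delta|F_0|+\sqrt\Delta\,|F_1|\le C\varepsilon\Gamma$. Applying (C.7), and using (C.8) at both endpoints, proves (C.6). ∎

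*Proof of Theorem 4.1, lower bounds.* All parameters used below are reversible, so both choices of $\Xi$ are covered. It suffices to take $p=1$.

We use [20, Theorem 2.5]. Suppose that $\theta_0,\dots,\theta_M$, $M\ge2$, have mutual distances at least $2\epsilon$ in some semi-metric, and that $\mathrm{KL}(\mathbb P_{\theta_j},\mathbb P_{\theta_0})\le\frac1{10}\log M$ for all $j$. Then the minimax risk is at least a universal multiple of $\epsilon$.

We take $\theta_0=(I,0)$ and one alternative for each cube of an $h$-grid. In each application, $\log M=d\log(1/h)\ge c\log T$. It is therefore enough to bound the divergences by $C\eta\log T$ and to choose $\eta$ small. For the alternatives (A) and (B), both chains have uniform stationary law, so the divergence is at most $N$ times the integral in Proposition 4.2.

**The drift.** Choose $h\in[h_b/2,h_b]$ with $1/h\in\mathbb N$. Then $Th^{2s+d}(1\wedge h^2/\Delta)^2\le\log T$.

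If $h^2\le\Delta$, use (B). By Proposition 4.2, the divergences are at most $C\eta^2\log T$.

If $h^2>\Delta$, use $a=I$ and $b=\nabla\Phi$ with $\Phi=\eta h^{s+1}\phi_Q$. The invariant density is proportional to $e^\Phi$. By Girsanov's theorem, even the laws of the continuous paths have divergence at most $C\eta+C\eta^2Th^{2s+d}\le C\eta\log T$.

In both cases the drifts are separated by $c\eta h^s$, which proves the claim.

**The first two terms of $h_a$.** Let $\tilde h$ be their maximum, and choose $h\in[\tilde h/2,\tilde h]$ with $1/h\in\mathbb N$. Then $Nh^{2s+d}(1\wedge h^2/\Delta)^2\le\log T$. The alternatives (A) have divergence at most $C\eta^2\log T$, and their diffusion matrices are separated by $c\eta h^s$.

**The third term of $h_a$.** Let $d\ge3$. Choose $h$ with $1/h\in\mathbb N$ within a factor two of $c_0(\log T/T)^{1/(d-2)}$. For signs $\omega_Q\in\{-1,1\}$, put
$$\rho_\omega=1+\eta h^{s+1}\sum_Q\omega_Q\,\partial_1\phi_Q,\qquad a_\omega=\rho_\omega^{-1}I,\qquad b=0.$$
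For small $\eta$, this parameter lies in $\Theta_{\rm rev}$ and has invariant density $\rho_\omega$. The process is a time change of the Brownian motion generated by $L_0$, and its range up to time $T$ lies in the Brownian range up to time $2T$.

Dembo, Peres and Rosen [8] proved that the time Brownian motion needs to come within distance $\epsilon$ of every point of a closed manifold of dimension $d\ge3$ is almost surely asymptotic to a positive constant times $\epsilon^{2-d}\log(1/\epsilon)$. Apply this with $\epsilon=2\sqrt d\,h$. For small $c_0$ and large $T$, the path misses some closed grid cube with probability at least $1/2$. By translation invariance of Brownian motion, this holds uniformly in $\omega$.

Order the cubes, and let $A_Q$ be the event that $Q$ is the first closed cube missed. Let $\omega^Q$ be $\omega$ with the sign at $Q$ reversed. The initial densities and the coefficients for $\omega$ and $\omega^Q$ agree outside $Q$, so the two path laws agree on $A_Q$. Hence, for any estimator $\tilde a$,
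$$\mathbb E_\omega\big[\|\tilde a-a_\omega\|_\infty\mathbf 1_{A_Q}\big]+\mathbb E_{\omega^Q}\big[\|\tilde a-a_{\omega^Q}\|_\infty\mathbf 1_{A_Q}\big]\ge c\eta h^s\,\mathbb P_\omega(A_Q).$$
Summing over $Q$ and averaging over $\omega$ shows that the maximal risk is at least $c\eta h^s$. ∎

*Proof of Theorem 4.4.* Here constants may depend on $\Delta$. Put $s=\beta-1>2$. After enlarging the radius in (D0), the set $\Xi=\{(fI,\nabla f):f\in\mathcal F\}$ lies in $\Theta_{\rm rev}$. The asserted rate is of order $h_b^{s+1}$.

For large $N$ we have $h_b^2\le\Delta$. The alternatives (B) used above for the drift then lie in $\Xi$, and their diffusivities are separated by $c\eta h_b^{s+1}$. This proves the lower bound.

For the upper bound, minimise the contrast (4.1) over $\Xi$ as in Section 4.1, and call the resulting diffusivity $f'$. Set $\epsilon=h_b^{s+2}$. As before, (C.2) holds outside a negligible event.

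Let $\psi\in\mathcal E$, with $\mathcal E$ from Lemma 3.3. Since $s+2>d/2$, the Fourier coefficients of $\psi$ have $\ell^1$ norm at most $C\|\psi\|_{C^{s+2}}$. Also $\|\psi-S_T\psi\|_\infty\le CT^{-s-2}\le C\epsilon$. Thus $\|(P'_\Delta-P_\Delta)\psi\|_\infty\le C\epsilon$. Since $L'$ is symmetric with respect to Lebesgue measure, Lemma 3.3(ii) gives
$$\Big|\int\varphi\,V\psi\Big|\le C\epsilon\|\varphi\|_{W^{2,1}},\qquad\varphi\in C^2(\mathbb T^d).$$

Let $M(x)$ be the matrix of the map $(A,B)\mapsto(A:\nabla^2\psi(x)+B\cdot\nabla\psi(x))_{\psi\in\mathcal E}$. By Lemma 3.3(i) and $s>2$, its left inverse $(M^\top M)^{-1}M^\top$ is bounded in $C^2$. Hence $g=f'-f$ and the components of $\nabla g$ are linear combinations of the functions $V\psi$, with coefficients bounded in $C^2$. It follows that
$$\Big|\int\varphi g\Big|+\Big|\int\varphi\nabla g\Big|\le C\epsilon\|\varphi\|_{W^{2,1}}.$$

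In particular, the mean of $g$ is at most $C\epsilon$ in absolute value. The Littlewood–Paley block of $g$ at frequency $2^l$ is the convolution of $\nabla g$ with a vector kernel of $W^{2,1}$ norm at most $C2^l$. Since also $\|g\|_{C^\beta}\le C$, this block has sup-norm at most $C(2^l\epsilon\wedge2^{-l\beta})$. Summing over $l\ge0$ gives $\|g\|_\infty\le C\epsilon^{\beta/(\beta+1)}=Ch_b^{s+1}$. ∎
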